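# Finite Query Answering with Inclusion Dependencies and Transitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study conjunctive query answering over finite databases that satisfy inclusion dependencies and in which some binary relations are transitive. Each kind of constraint is decidable on its own, and their combination was known to be decidable in arity two. We show that the combination is undecidable in arity three. This holds for a fixed query with three atoms, and it also holds for a fixed set of constraints. In particular, finite query answering is undecidable for linear existential rules with transitivity. For queries with one atom, we show that the problem is PSPACE-complete, and in PTIME when the arity is bounded.

## 1. Introduction

In *query answering*, we are given facts, constraints and a query. We must decide whether the query holds in every extension of the facts that satisfies the constraints. Databases are finite, so it is natural to consider only finite extensions. This gives the *finite query answering* problem.

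Two of the most common kinds of constraints are *inclusion dependencies* (IDs), which express referential integrity, and *transitivity* assertions. For IDs alone, finiteness makes no difference. Once transitivity is added, it does. Consider the fact $\mathsf{task}(a)$ and the IDs

$$\mathsf{task}(x)\to\exists y\,\mathsf{before}(x,y),\qquad \mathsf{before}(x,y)\to\mathsf{task}(y),$$

where $\mathsf{before}$ is transitive. The query $\exists x\,\mathsf{before}(x,x)$ fails on an infinite chain, but holds in every finite model.

Finiteness thus forces cycles, and a decision procedure would have to determine which queries these cycles make true. We show that no such procedure exists.

### 1.1 State of the Art

We begin with IDs alone. Their implication problem is PSPACE-complete (Casanova, Fagin, & Papadimitriou, 1984), and query answering over unrestricted models is decidable (Johnson & Klug, 1984). Rosati (2011) proved that finite and unrestricted query answering coincide for IDs. Bárány, Gottlob, and Otto (2014) extended this to guarded rules.

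Next, consider transitivity over *unrestricted* models. Adding it to guarded rules leads to undecidability (Gottlob, Pieris, & Tendera, 2013). Baget, Bienvenu, Mugnier, and Rocher (2015) therefore studied *linear* rules, which have one body atom and include IDs. They proved decidability for atomic queries, and for all conjunctive queries under a safety condition that always holds in arity two with single-atom heads. A recent preprint of Feier, Gogacz, and Murlak (2026) gives an Ackermann lower bound for linear rules with transitivity, using lossy counter machines.

Over *finite* models, Gogacz, Ibáñez-García, and Murlak (2018) proved decidability for several description logics with transitive roles. Danielski and Kieroński (2019) proved it for frontier-one rules with transitivity and for the description logic $\mathcal{SHOI}^{\sqcap}$. The latter covers IDs of arity at most two. On the negative side, Rudolph (2016) proved undecidability for $\mathcal{SHOIF}$, which has disjunction, nominals and functional roles.

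None of these results settles the finite version of the problem of Baget et al., even for IDs. To our knowledge, its decidability has remained open.

### 1.2 Contributions

- **Undecidability.** Finite query answering under IDs and transitivity is $\Pi^0_1$-complete, already in arity three (Theorem 4.1). The constraints use no disjunction, negation, equality, constants or repeated variables. By the result of Danielski and Kieroński, the arity cannot be lowered. It follows that one cannot decide whether finite and unrestricted answering agree on a given input.

- **Decidability for atomic queries.** For queries with one atom, the problem is PSPACE-complete, and in PTIME for bounded arity (Theorem 3.1). We show that the effect of transitivity and finiteness can be captured by adding polynomially many facts.

The undecidability proof reads the constraints backwards, as rules that rewrite a path. Transitivity then duplicates edges. We use parity labels to make extra duplications harmless, and we treat omitted duplications as losses. These two devices appear in the lower bound of Feier et al. (2026).

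Their reduction is from reachability in lossy machines, which is decidable. We use finiteness to express *boundedness*, which is not (Dufourd, Finkel, & Schnoebelen, 1998; Mayr, 2003). This requires us to construct finite countermodels, which we obtain from a regular invariant of the rewriting.

### 1.3 Organization

Section 2 defines the problem. Section 3 treats atomic queries, and Section 4 proves undecidability. These two sections are independent of each other. Figure 1 summarizes the results.

| Queries | Arity at most 2 | Fixed arity at least 3 | Unbounded arity |
|---|---|---|---|
| One atom | in PTIME | in PTIME | PSPACE-complete |
| Conjunctive | decidable (Danielski & Kieroński, 2019) | undecidable | undecidable |

*Figure 1: Finite query answering under IDs and transitivity.*

## 2. Preliminaries

We work with finite relational signatures in which some binary relations are designated as *transitive*. For a set of facts $F$, we write $\mathrm{dom}(F)$ for the set of its elements.

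A *walk* from $e_0$ to $e_n$ is a sequence of binary facts $r_1(e_0,e_1),\dots,r_n(e_{n-1},e_n)$. Its *label* is the word $r_1\cdots r_n$ and its *length* is $n$. It is a *$T$-walk* if every $r_i$ is $T$.

### 2.1 Problems Considered

An *inclusion dependency* is a sentence $\forall\vec x\,(R(\vec x)\to\exists\vec y\,S(\vec z))$, where the variables $\vec z$ are taken from $\vec x,\vec y$ and neither atom repeats a variable. We omit universal quantifiers.

Let $D$ be a finite set of facts and $\Sigma$ a finite set of IDs. A *model* of $D,\Sigma$ is a set of facts that contains $D$, satisfies $\Sigma$, and in which all designated relations are transitive.

A *conjunctive query* (CQ) is an existentially closed conjunction of atoms. It may use elements of $D$ as constants, and it is *atomic* if it has one atom. We write $D,\Sigma\models_{\rm fin}Q$ if $Q$ holds in every finite model, and $D,\Sigma\models Q$ if it holds in every model. *Finite query answering* is the problem of deciding whether $D,\Sigma\models_{\rm fin}Q$. It is in $\Pi^0_1$, because finite countermodels can be enumerated.

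### 2.2 The Chase

Our chase uses the IDs only, and ignores transitivity. Given a fact $\alpha$, each ID whose body has the relation of $\alpha$ produces a *child* fact, with fresh elements for the existential variables. Iterating gives a tree of facts $\mathrm{ch}(\alpha)$.

We let $\mathrm{ch}(D)$ be the union of the $\mathrm{ch}(\alpha)$ for $\alpha\in D$, with disjoint fresh elements. This set satisfies $\Sigma$. Every homomorphism from $D$ to a set of facts satisfying $\Sigma$ extends to $\mathrm{ch}(D)$.

For a relation $R$ of arity $k$, let $G_R=\mathrm{ch}(R(x_1,\dots,x_k))$, where the $x_i$ are distinct. IDs do not repeat variables, so $\mathrm{ch}(R(\vec a))$ is obtained from $G_R$ by substituting $\vec a$ for $\vec x$.

## 3. Decidability Results for Atomic Queries

**Theorem 3.1.** *Finite query answering under IDs and transitivity is PSPACE-complete for atomic queries. It is in PTIME if the arity is bounded.*

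Call a transitive relation $T$ *unbounded* if $\mathrm{ch}(D)$ has arbitrarily long $T$-walks. Let $D^*$ extend $D$ with the following facts, for every transitive $T$:

- $T(c,d)$, for all $c,d\in\mathrm{dom}(D)$ such that $\mathrm{ch}(D)$ has a nonempty $T$-walk from $c$ to $d$;
- $T(e_T,e_T)$ for a fresh element $e_T$, if $T$ is unbounded.

We will show that these facts account for both transitivity and finiteness.

**Proposition 3.2.** *For atomic $Q$, we have $D,\Sigma\models_{\rm fin}Q$ iff $Q$ holds in $\mathrm{ch}(D^*)$.*

### 3.1 Finite Structures from Rankings

Our main tool is a way to rank elements along a transitive relation. Bounded ranks are also central to the work of Danielski and Kieroński (2019).

Fix a transitive relation $T$, a set $L=\{0,\dots,H\}$ and a subset $Z\subseteq L$. Write $i\prec j$ if $i<j$ or $i=j\in Z$. A *ranking* of a set of facts is a map $r$ from its elements to $L$ such that $r(u)\prec r(v)$ for every fact $T(u,v)$.

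The pointwise maximum and minimum of two rankings are rankings. Moreover, $i'\le i\prec j\le j'$ implies $i'\prec j'$.

**Lemma 3.3 (Ranking Lemma).** *Let $r$ be a ranking of $\mathrm{ch}(D)$. There is a set of facts $\mathcal A$ over $L$ that satisfies $\Sigma$ and all transitivity assertions, such that $r$ is a homomorphism from $D$ to $\mathcal A$, and $T(i,j)\in\mathcal A$ implies $i\prec j$.*

*Proof.* Put $R(i_1,\dots,i_k)$ in $\mathcal A$ iff $G_R$ has a ranking that maps each $x_l$ to $i_l$. The condition on $T$ is immediate. For each $R$-fact of $D$, composing $r$ with the substitution $G_R\to\mathrm{ch}(D)$ gives a ranking of $G_R$, so $r$ is a homomorphism.

For each ID from $R$ to $S$, the chase of the corresponding child in $G_R$ is a copy of $G_S$. Restricting rankings to this copy shows that $\mathcal A$ satisfies the ID.

It remains to check transitivity. Let $S(i,j)$ and $S(j,l)$ be in $\mathcal A$, witnessed by rankings $r_1$ and $r_2$ of $G_S$. We construct a ranking that maps $(x_1,x_2)$ to $(i,l)$.

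Suppose that $l\ge j$. Let $U$ be the set of elements reachable from $x_2$ by a possibly empty $T$-walk. Take $\max(r_1,r_2)$ on $U$ and $r_1$ elsewhere. No $T$-fact leaves $U$, so this is a ranking, and it maps $x_2$ to $l$. If $x_1\notin U$, it maps $x_1$ to $i$. If $x_1\in U$, then $j=r_1(x_2)\le r_1(x_1)=i$, so it maps $x_1$ to $\max(i,j)=i$.

If $l<j$, the dual argument applies. Take $\min(r_1,r_2)$ on the elements from which $x_2$ is reachable, and $r_1$ elsewhere. ∎

### 3.2 Constructing a Countermodel (Proof of Proposition 3.2)

Every finite model receives a homomorphism from $\mathrm{ch}(D)$. If $T$ is unbounded, some $T$-walk in the model repeats an element, and transitivity gives a loop. Hence $D^*$, and then $\mathrm{ch}(D^*)$, maps to the model while fixing $\mathrm{dom}(D)$. This proves the right-to-left implication.

For the converse, we apply the Ranking Lemma to two kinds of rankings.

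- Let $T$ be a transitive relation that is not unbounded. Take $Z=\emptyset$, and let $r(u)$ be the greatest length of a $T$-walk ending in $u$. The resulting structure has no $T$-loop.
- Let $T$ be transitive and $c,d\in\mathrm{dom}(D)$ with $T(c,d)\notin D^*$. Take $L=\{0,1,2\}$ and $Z=\{0,2\}$. Give rank $2$ to the elements reachable from $c$ by a nonempty $T$-walk. Give rank $1$ to $c$ if it is not among them, and rank $0$ to all other elements. Then $r(c)\ge1\ge r(d)$, so the resulting structure omits $T(r(c),r(d))$.

Let $\mathcal A$ be the direct product of these finitely many structures, and let $g:D\to\mathcal A$ be the product homomorphism. Products preserve IDs and transitivity. For every transitive $T$ we have:

1. if $T(g(c),g(d))\in\mathcal A$ with $c,d\in\mathrm{dom}(D)$, then $T(c,d)\in D^*$;
2. if $\mathcal A$ has a $T$-loop, then $T(e_T,e_T)\in D^*$.

Let $k$ be the maximal arity, and let $E$ be the disjoint union of $\mathrm{dom}(D)$ and $\mathrm{dom}(\mathcal A)\times\{1,\dots,2k\}$. Extend $g$ to $E$ by $g(a,i)=a$. Call a fact over $E$ *realized* if it has a homomorphism to $\mathrm{ch}(D^*)$ that fixes its elements from $\mathrm{dom}(D)$. Define

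$$F=\{\alpha\text{ over }E : g(\alpha)\in\mathcal A\text{ and }\alpha\text{ is realized}\}.$$

The set $F$ is finite and contains $D$. We check that it is a model.

*Inclusion dependencies.* Let $\alpha\in F$ match the body of an ID. Take witnesses in $\mathcal A$ for $g(\alpha)$, and lift them to pairwise distinct elements of $E\setminus\mathrm{dom}(D)$ that do not occur in $\alpha$. The resulting head fact is realized, because $\alpha$ is realized and $\mathrm{ch}(D^*)$ satisfies $\Sigma$.

*Transitivity.* Let $T(a,b)$ and $T(b,c)$ be in $F$. Then $T(g(a),g(c))\in\mathcal A$, and we show that $T(a,c)$ is realized.

- If both $a$ and $c$ are in $\mathrm{dom}(D)$, use property 1.
- If only $a$ is in $\mathrm{dom}(D)$, use the image of $T(a,b)$. If only $c$ is, use the image of $T(b,c)$.
- If neither is in $\mathrm{dom}(D)$ and $a\ne c$, use either image.
- If neither is in $\mathrm{dom}(D)$ and $a=c$, use property 2.

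Finally, a match of an atomic query in $F$ uses a single fact, which is realized. So if $Q$ fails in $\mathrm{ch}(D^*)$, it fails in $F$. ∎

### 3.3 Concluding the Proof of Theorem 3.1

We first compute $D^*$ in polynomial time. We summarize walks by their endpoints, as is done for path queries under linear rules (Bienvenu & Thomazo, 2016).

Fix a transitive relation $T$. We define a context-free grammar over one letter $t$. For each relation $R$, it has nonterminals $X^R_{ij}$, where each of $i,j$ is a position of $R$ or the symbol $*$. It also has nonterminals $X^D_{ij}$ for $i,j\in\mathrm{dom}(D)\cup\{*\}$. The productions are as follows, where $Y$ is a relation or $D$:

- $X^T_{12}\to t$;
- $X^Y_{ij}\to X^Y_{il}X^Y_{lj}$ for $l\ne *$;
- $X^Y_{*j}\to X^Y_{ij}$ and $X^Y_{i*}\to X^Y_{ij}$;
- $X^R_{ij}\to X^S_{i'j'}$, if some ID from $R$ to $S$ copies position $i$ to $i'$ and position $j$ to $j'$;
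- $X^D_{ij}\to X^S_{i'j'}$, if some $S$-fact of $D$ has $i$ at position $i'$ and $j$ at position $j'$.

In the last two items, $*$ corresponds to $*$.

We claim that $X^R_{ij}$ generates $t^n$ iff $G_R$ has a $T$-walk of length $n\ge1$ from $x_i$ to $x_j$, where $*$ leaves an endpoint unconstrained. Each production is sound for this reading. Conversely, cut a walk at its visits to $x_1,\dots,x_k$. The chases of distinct children share no other elements. So each piece is the root fact or lies in the chase of one child, and induction on the depth of the facts used proves the claim.

Cutting at the elements of $D$ gives the same statement for $X^D_{ij}$ and $\mathrm{ch}(D)$. Hence $D^*$ is determined by emptiness tests for the $X^D_{cd}$ and a finiteness test for $X^D_{**}$. These take polynomial time.

To decide whether $Q$ holds in $\mathrm{ch}(D^*)$, guess a branch of the chase and store only its current fact, up to renaming of fresh elements. This takes polynomial space. If the arity is bounded, there are polynomially many such facts, and the problem is graph reachability.

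PSPACE-hardness holds without transitive relations. An ID is implied by $\Sigma$ iff its head holds in the chase of its frozen body, and implication is PSPACE-complete (Casanova et al., 1984). ∎

The model $F$ above has a $T$-loop only if $T$ is unbounded. This gives a further consequence.

**Corollary 3.4.** *Given facts, IDs and transitive relations, some of which must also be irreflexive, we can decide in PTIME whether there is a finite model.*

## 4. Undecidability Results

**Theorem 4.1.** *Finite query answering under IDs and transitivity is $\Pi^0_1$-complete. Hardness holds in arity three, in each of the following settings.*

*(a) The input is the signature and the IDs. The set of facts is $\{W_0(a_0,a_1)\}$, and the query is*
$$Q_\circ=\exists u\,x\ \big(A(u)\wedge{\triangleright}(u,x)\wedge{\triangleleft}(x,u)\big).$$

*(b) The signature and the IDs are fixed. The input is the facts and the query.*

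We reduce from non-halting of counter machines. The constraints will generate an infinite chain, and the query will match segments of this chain whose length is a size that a lossy program can reach. If the machine does not halt, all large sizes are reachable, and the query detects the cycle that a finite model must contain. If it halts, the sizes are bounded, and we can close the chain beyond the reach of the query.

Section 4.1 connects IDs to word rewriting. Section 4.2 constructs the lossy program, and Section 4.3 simulates it by rewriting. The reduction is then defined and proved correct.

### 4.1 Rewriting Words with IDs and Transitivity

A *merge system* is a finite alphabet $\Lambda$ with a set of *merge rules* $ab\to c$, where $a,b,c\in\Lambda$. We write $z\Rightarrow z'$ if $z'$ is obtained from the word $z$ by applying a merge rule to a factor, or by a *split*, which replaces one letter $a$ by $aa$.

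We view each letter as a transitive relation. For each merge rule $ab\to c$, we add a fresh ternary relation $H$ and the IDs

$$c(x,y)\to\exists z\,H(x,z,y),\qquad H(x,z,y)\to a(x,z),\qquad H(x,z,y)\to b(z,y).$$

These IDs, with the transitivity of the letters, are the *constraints of the system*.

**Lemma 4.2.** *Suppose that $z\Rightarrow^*z'$. In any set of facts satisfying the constraints, if a walk labelled $z'$ leads from $u$ to $v$, then so does a walk labelled $z$.*

*Proof.* Transitivity undoes a split, and the three IDs undo a merge. ∎

The next lemma is a converse over finite structures. Its construction is a variant of the classical representation of ordered semigroups by binary relations (Zaretskii, 1959).

**Lemma 4.3 (Completion Lemma).** *Let $J\subseteq\Lambda^*$ be regular and closed under $\Rightarrow$, and let $G$ be a finite set of facts over $\Lambda$. There is a finite $F\supseteq G$ that satisfies the constraints and has the following property. For all $u,v\in\mathrm{dom}(G)$, if $F$ has a walk from $u$ to $v$ with label in $J$, then so does $G$.*

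*Proof.* Write $w^{-1}X=\{w':ww'\in X\}$, and let $\mathcal L$ be the set of all unions of languages $w^{-1}J$. Since $J$ is regular, $\mathcal L$ is finite. It is closed under left quotients, and each of its members is closed under $\Rightarrow$.

The elements of $F$ are those of $G$, together with all functions from $\mathrm{dom}(G)$ to $\mathcal L$. Each element $e$ carries such a function $f_e$. A function carries itself, and for $v\in\mathrm{dom}(G)$ we set

$$f_v(u)=\bigcup\{w^{-1}J : w\text{ labels a possibly empty walk in }G\text{ from }u\text{ to }v\}.$$

For each letter $a$, define

$$a(e,e')\in F\quad\text{iff}\quad a^{-1}f_e(u)\subseteq f_{e'}(u)\text{ for all }u\in\mathrm{dom}(G).$$

For the relation $H$ of a rule $ab\to c$, put $H(e,e'',e')$ in $F$ iff $a(e,e'')$ and $b(e'',e')$ are in $F$. Clearly $G\subseteq F$, and the IDs with body $H$ hold.

For transitivity, let $a(e,e')$ and $a(e',e'')$ hold, and let $aw\in f_e(u)$. By a split, $aaw\in f_e(u)$. Hence $aw\in f_{e'}(u)$ and $w\in f_{e''}(u)$. So $a(e,e'')$ holds.

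Now consider a rule $ab\to c$ and a fact $c(e,e')$. Let $e''$ be the function $u\mapsto a^{-1}f_e(u)$, so that $a(e,e'')$ holds. If $bw\in f_{e''}(u)$, then $abw\in f_e(u)$. By the merge rule, $cw\in f_e(u)$, and so $w\in f_{e'}(u)$. Thus $b(e'',e')$ holds, and $e''$ is the required witness.

Finally, let $w\in J$ label a walk in $F$ from $u$ to $v$. Since $J\subseteq f_u(u)$, following the walk gives $\varepsilon\in w^{-1}J\subseteq f_v(u)$. By the definition of $f_v$, some walk in $G$ from $u$ to $v$ has its label in $J$. ∎

### 4.2 Lossy Cell Programs

A *cell program* has a finite set of *contents*, partitioned into *input* and *work* contents. These include an input content $\iota$ and a work content $\square$. It also has a finite set of states, with an initial state $p_0$. Each state has one instruction, of one of two forms:

- $\mathsf{test}(k,k',p',p'')$, where $k$ and $k'$ are both input contents or both work contents. If some cell contains $k$, change one such cell to $k'$ and go to $p'$. Otherwise go to $p''$.
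- $\mathsf{grow}(p')$. Add a cell containing $\square$ and go to $p'$.

A *configuration* consists of a state and a finite multiset of contents, called its *cells*. Its *size* is the number of cells. On input $m$, the initial configuration has state $p_0$, $m$ cells $\iota$ and one cell $\square$. A *loss* removes a cell. A configuration is *$m$-reachable* if it can be obtained from this initial configuration by instructions and losses.

We use deterministic counter machines with increment, test-and-decrement and halt instructions. The input is placed in a counter that is never incremented. Halting on input $0$ is $\Sigma^0_1$-complete, and there is a fixed machine whose set of halting inputs is $\Sigma^0_1$-complete (Minsky, 1967).

The following lemma is a version of the budget argument of Dufourd et al. (1998) and Mayr (2003).

**Lemma 4.4 (Budget Lemma).** *From a counter machine $M$ we can compute a cell program such that, for every $m$:*

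1. *if $M$ does not halt on $m$, the loss-free run on input $m$ reaches every size $n\ge m+1$;*
2. *if $M$ halts on $m$, there is $B\ge m+1$ such that every $m$-reachable configuration with at least $m$ input cells has size at most $B$.*

*Proof.* The input contents are $\iota$ and $\iota'$. The work contents are $\square$, $\star$, and one content for each non-input counter of $M$.

The program works in rounds, each of which simulates $M$ from the start. Before each simulated step, it changes one $\square$ to $\star$. It increments a counter $c$ by changing a $\square$ to $c$. It tests and decrements $c$ by trying to change a $c$ to $\star$, and it treats the input counter likewise, changing $\iota$ to $\iota'$. If $M$ halts, the program loops forever without changing any cell.

If the program needs a $\square$ and finds none, it executes one $\mathsf{grow}$. It then runs loops that change every $\iota'$ to $\iota$ and every work cell to $\square$, and starts a new round. Even when there are losses, each round starts with only the contents $\iota$ and $\square$.

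If $M$ does not halt, each loss-free round runs out of $\square$ cells and adds exactly one cell. This proves the first claim.

Suppose that $M$ halts on $m$ after $\tau$ steps, and let $b=2\tau+1$. Consider a run that ends with at least $m$ input cells. Instructions preserve the number of input cells, so no input cell was lost.

We claim that this run never has more than $b$ work cells. A round that starts with fewer than $b$ work cells gains at most one. A round that starts with exactly $b$ has enough cells to finish the simulation, so it can execute $\mathsf{grow}$ only after a loss. The claim follows by induction on rounds, and we take $B=m+b$. ∎

### 4.3 Simulating a Cell Program by Rewriting

Fix the cell program of a machine $M$, and an input $m$. We write the cells in a row between two markers, and we execute instructions by passes over the row in alternating directions. The last symbol written serves as the head. To move, it is split, and one copy merges with the next cell.

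#### Symbols and Passes

A *control* is a state $p$, or an expression $p?$ where $p$ has a test instruction. Intuitively, $p?$ means that the test is still looking for a suitable cell. A *symbol* is a triple $(\pi,k,\gamma)$ consisting of a *parity* $\pi\in\{0,1\}$, a content $k$ and a control $\gamma$.

If the symbol $s$ has control $p$, let $\mathrm{next}(s)=p$. If it has control $p?$, where $p$ has instruction $\mathsf{test}(k,k',p',p'')$, let $\mathrm{next}(s)=p''$.

For a control $\gamma$ and a symbol $s$ with parity $\pi$ and content $k$, define

$$\mathrm{read}(\gamma,s)=\begin{cases}(\pi,k',p')&\text{if }\gamma=p?\text{ and the instruction of }p\text{ is }\mathsf{test}(k,k',p',p''),\\ (\pi,k,\gamma)&\text{otherwise.}\end{cases}$$

For a symbol $h$ with control $\gamma$, let $\mathrm{step}(h,s)=\mathrm{read}(\gamma,s)$. This is **defined only when $h$ and $s$ have different parities**.

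With $p=\mathrm{next}(s)$, the set $\mathrm{start}(s)$ has two members:

- the *idle* symbol $\mathrm{read}(p,s)$;
- the symbol $\mathrm{read}(p?,s)$ if $p$ has a test instruction, or the *new* symbol $(1-\pi,\square,p')$ if $p$ has instruction $\mathsf{grow}(p')$.

A *row* is a nonempty word of symbols. Let $\rho$ be a row, and let $s_1\cdots s_N$ be its reverse. A *pass over $\rho$* is a row $h_1\cdots h_n$ with indices $1\le j_1\le\dots\le j_n\le N$ such that

$$h_1\in\mathrm{start}(s_{j_1}),\qquad h_i=\mathrm{step}(h_{i-1},s_{j_i})\quad(2\le i\le n).$$

Only $h_1$ can be new. Every $h_i$ that is not new has the parity of $s_{j_i}$, and it has an input content iff $s_{j_i}$ does. Consecutive symbols of a pass have different parities. Hence

$$\text{the indices of the symbols that are not new are strictly increasing.}\tag{1}$$

So a pass can skip cells, but it cannot read a cell twice.

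Let $\rho_m$ be the row of length $m+1$ with contents $\iota,\dots,\iota,\square$, parities $0,1,0,\dots$, and control $p_0$ throughout. In particular, $\rho_0$ is a single symbol. The *legal rows* are the nonempty prefixes of $\rho_m$ and $\rho_0$, and all rows obtained from these by repeated passes. A nonempty prefix of a pass is a pass, so legal rows are closed under nonempty prefixes.

The *configuration of a row* $h_1\cdots h_n$ has state $\mathrm{next}(h_n)$, and its cells are the contents of the $h_i$.

**Lemma 4.5.** *The configuration of every legal row is $m$-reachable.*

*Proof.* We use induction on the number of passes, for all nonempty prefixes simultaneously. The configurations of prefixes of $\rho_m$ and $\rho_0$ arise from the initial configuration by losses.

Consider a pass over $\rho$, with the notation above. The word $s_{j_1}\cdots s_N$ is the reverse of a prefix of $\rho$. The configuration of that prefix has state $\mathrm{next}(s_{j_1})$, and it is $m$-reachable by induction.

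From this configuration, lose all cells except those at the indices of the symbols that are not new. By (1), the pass reads each remaining cell exactly once. If it starts with the idle symbol, it leaves the configuration unchanged. Otherwise it executes the instruction of $\mathrm{next}(s_{j_1})$ exactly. ∎

#### The Merge System

The alphabet $\Lambda$ consists of two *markers* $\triangleright,\triangleleft$ and the letters $s^t$, where $s$ is a symbol and $t\in\mathbb Z/4\mathbb Z$ is a *phase*. We write $\rho^t$ for the row $\rho$ with phase $t$ on every symbol.

For all $h'=\mathrm{step}(h,s)$ and all $g\in\mathrm{start}(s)$, the merge rules are

$$\begin{array}{lll}
t\text{ even:}& h^t\,s^{t-1}\to (h')^t, &\quad \triangleright\,s^{t-1}\to g^t,\\[2pt]
t\text{ odd:}& s^{t-1}\,h^t\to (h')^t, &\quad s^{t-1}\,\triangleleft\to g^t.
\end{array}\tag{2}$$

We add one further rule, $\triangleright\,\triangleleft\to\rho_0^0$. The system does not depend on $m$.

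Even phases are written from left to right, and odd phases from right to left. The *mirror* operation reverses a word, exchanges the markers and adds $1$ to every phase. It preserves the set of rules (2).

A word is *alternating* if it has no marker and consecutive letters have different parities. It is *$m$-fitting* if it is alternating, starts with parity $0$, and its letters with input contents are exactly the first $m$.

**Lemma 4.6 (Simulation Lemma).** *If $M$ does not halt on $m$, then for every $n\ge m+1$ there is an $m$-fitting word $w$ of length $n$ with $\triangleright\rho_m^0\triangleleft\Rightarrow^*w$.*

*Proof.* Consider $\triangleright\rho^{t-1}\triangleleft$, where $t$ is odd and $\rho^{t-1}$ is alternating. We carry out a pass that reads every cell.

First split $\triangleleft$. If the pass is to start with a new symbol, also split the last letter of $\rho^{t-1}$. Merge the last letter with the adjacent copy of $\triangleleft$. Then, while letters of phase $t-1$ remain, split the most recently written letter and merge its left copy with its left neighbour. The parities alternate, so all these merges exist.

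The result is the reverse of the pass, in phase $t$, between the two markers. If we omit the split of $\triangleleft$, the pass proceeds in the same way but this marker disappears. By mirror symmetry, we can also carry out passes from left to right.

Execute each instruction by a leftward pass, followed by an idle rightward pass. This simulates the loss-free run. New cells are added only at the right end, so the word between the markers remains $m$-fitting. By the Budget Lemma it reaches length $n$. Two more idle passes, which do not split the markers, remove both markers. ∎

We must also control all unintended rewritings.

**Lemma 4.7 (Invariant Lemma).** *Suppose that $M$ halts on $m$, and let $B$ be the bound from the Budget Lemma. There is a regular language $J\subseteq\Lambda^+$ such that:*

1. *$J$ contains $\triangleright\rho_m^0\triangleleft$ and is closed under taking nonempty subsequences;*
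2. *$J$ is closed under $\Rightarrow$;*
3. *every alternating word in $J$ with at least $m$ input letters has length at most $B+1$.*

*Proof.* A *frame* is a word of one of three kinds:

- an *initial* frame, $\triangleright\rho_m^0\triangleleft$ or $\triangleright\rho_0^0\triangleleft$;
- an *even* frame
$$\triangleright\ h_1^t\cdots h_n^t\ \ s_j^{t-1}\cdots s_N^{t-1}\ \triangleleft,$$
where $t$ is even, $s_1\cdots s_N$ is the reverse of a legal row, and $h_1\cdots h_n$ is a pass over that row with last index $j_n=j$;
- an *odd* frame, which is the mirror image of an even frame.

A frame $a_1\cdots a_\ell$ *covers* the words in $a_1^*\cdots a_\ell^*$. Let $J$ be the set of nonempty words covered by some frame.

Property 1 is immediate. Every language closed under subsequences is regular (Higman, 1952; Haines, 1969), so $J\cup\{\varepsilon\}$ and $J$ are regular.

*Property 2.* Splits preserve coverage. Applying $\triangleright\triangleleft\to\rho_0^0$ to a covered word gives a word covered by $\triangleright\rho_0^0\triangleleft$.

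For the rules (2), mirror symmetry lets us assume that the covering frame is even or initial. We treat an initial frame as having $t=0$ and no letters $s_l^{t-1}$. In both cases, every $h_1\cdots h_i$ is a legal row.

No rule applies to two letters of the same phase or to two copies of a marker. No rule applies to $\triangleright h_i^t$ or to $s_l^{t-1}\triangleleft$. Three cases remain.

- *The merged factor is $h_i^t s_l^{t-1}$, with $l\ge j$.* Since phases are taken modulo $4$, only the even-phase rule applies. It produces $(h')^t$ with $h'=\mathrm{step}(h_i,s_l)$. As $l\ge j\ge j_i$, the row $h_1\cdots h_ih'$ is a pass with last index $l$. The result is covered by the even frame
$$\triangleright\,h_1^t\cdots h_i^t\,(h')^t\,s_l^{t-1}\cdots s_N^{t-1}\,\triangleleft.$$

- *The merged factor is $\triangleright s_l^{t-1}$.* It produces $g^t$ with $g\in\mathrm{start}(s_l)$, and $g$ is a pass with index $l$. The result is covered by the even frame $\triangleright\,g^t\,s_l^{t-1}\cdots s_N^{t-1}\,\triangleleft$.

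- *The merged factor is $h_i^t\triangleleft$.* It produces $g^{t+1}$ with $g\in\mathrm{start}(h_i)$. Now $g$ is a pass with index $1$ over the legal row $h_1\cdots h_i$. The result is covered by the odd frame $\triangleright\,h_1^t\cdots h_i^t\,g^{t+1}\,\triangleleft$.

*Property 3.* Let $w\in J$ be alternating, with at least $m$ input letters. Adjacent letters of $w$ differ, so $w$ is a subsequence of its frame. If the frame is initial, then $|w|\le m+1\le B$. Otherwise we may assume by symmetry that it is even.

Map each $h_i$ that is not new to $j_i$, and each $s_l$ to $l$. By (1), the only possible collision is between $h_n$ and $s_j$, when $h_n$ is not new. These two letters are adjacent in the frame and have the same parity, so $w$ cannot use both.

Thus all letters of $w$, except possibly one new letter, map injectively into $s_1\cdots s_N$. Input letters map to input symbols, and a new letter is not an input letter. Hence $s_1\cdots s_N$ has at least $m$ input symbols. Lemma 4.5 and the Budget Lemma give $N\le B$, and so $|w|\le B+1$. ∎

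### 4.4 Definition of the Reduction

We add binary relations $I_0,I_1,W_0,W_1$, a unary relation $A$, and a transitive relation $<$. Let $\Sigma_M$ consist of the IDs of the merge system and the following IDs, for $\pi\in\{0,1\}$:

$$W_\pi(x,y)\to\exists z\,W_{1-\pi}(y,z),\qquad W_\pi(x,y)\to A(x),\qquad W_\pi(x,y)\to x<y,\tag{3}$$

$$I_\pi(x,y)\to a(x,y),\qquad W_\pi(x,y)\to b(x,y).\tag{4}$$

In (4), $a$ ranges over the letters with parity $\pi$ and an input content, and $b$ over the letters with parity $\pi$ and a work content. The transitive relations are $<$ and the letters of $\Lambda$. All arities are at most three.

The initial facts are

$$D_m=\{I_{i\bmod2}(a_i,a_{i+1}):0\le i<m\}\ \cup\ \{W_{m\bmod2}(a_m,a_{m+1})\}.$$

Let $Q_m$ be the CQ stating that a walk labelled $\triangleright\rho_m^0\triangleleft$ leads from the constant $a_0$ to some $y$ with $y<y$. We prove two equivalences:

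$$D_0,\Sigma_M\models_{\rm fin}Q_\circ\iff M\text{ does not halt on }0,\tag{5}$$

$$D_m,\Sigma_M\models_{\rm fin}Q_m\iff M\text{ does not halt on }m.\tag{6}$$

Part (a) of Theorem 4.1 follows from (5). Part (b) follows from (6), for a fixed machine with a $\Sigma^0_1$-complete halting set.

### 4.5 Correctness Proof for the Reduction

#### If the Machine Does Not Halt

Let $F$ be a finite model of $D_m,\Sigma_M$. By (3), the path in $D_m$ extends to an infinite sequence $a_0,a_1,\dots$ with $W_{i\bmod2}(a_i,a_{i+1})$ for all $i\ge m$. By (4), every $m$-fitting word of length $n$ labels a walk from $a_0$ to $a_n$.

For (6), finiteness gives $m+1\le i<j$ with $a_i=a_j$. Transitivity then gives $a_i<a_i$. By the Simulation Lemma with $n=i$, and by Lemma 4.2, a walk labelled $\triangleright\rho_m^0\triangleleft$ leads from $a_0$ to $a_i$. So $Q_m$ holds.

For (5), let $m=0$ and choose even indices $i<j$ with $a_i=a_j$. Every $0$-fitting word of length $j-i$ labels a closed walk at $a_i$. Two splits and a merge give $\triangleright\triangleleft\Rightarrow^*\triangleright\rho_0^0\triangleleft$. By the same two lemmas, there is a closed walk labelled $\triangleright\triangleleft$ at $a_i$. Since $A(a_i)$ holds, so does $Q_\circ$.

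#### If the Machine Halts

Take $J$ and $B$ from the Invariant Lemma, and let $n\ge B+2$ be even. In each case we first define a finite set $G_0\supseteq D_m$ that satisfies (3) and in which $<$ is transitive.

Let $G$ be the set of letter facts that (4) requires for $G_0$. Apply the Completion Lemma to $J$ and $G$, obtaining $F$. Then $F\cup G_0$ is a finite model of $D_m,\Sigma_M$, and its $A$-facts and $<$-facts are those of $G_0$.

For (5), let $G_0$ consist of the cycle

$$W_{i\bmod2}(a_i,a_{(i+1)\bmod n})\qquad(0\le i<n),$$

together with all $A$-facts and $<$-facts on its elements. Suppose that $Q_\circ$ has a match. Because of the atom $A(u)$, the match gives a closed walk labelled $\triangleright\triangleleft\in J$ at an element of the cycle.

By the Completion Lemma, $G$ has a closed walk with label in $J$. This walk is nonempty, so it goes around the cycle. Its label is therefore alternating and has length at least $n>B+1$. This contradicts the Invariant Lemma with $m=0$.

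For (6), let $G_0$ consist of:

- the facts of $D_m$, and $W_{i\bmod2}(a_i,a_{i+1})$ for $m\le i<n$;
- the loops $W_0(a_n,a_n)$ and $W_1(a_n,a_n)$;
- the facts $A(a_i)$ for $0\le i\le n$;
- the facts $a_i<a_j$ for $0\le i<j\le n$, and $a_n<a_n$.

A match of $Q_m$ must map $y$ to $a_n$. By the Completion Lemma, $G$ then has a walk from $a_0$ to $a_n$ with label in $J$. The first $n$ letters of this label form an $m$-fitting word, which belongs to $J$ by closure under subsequences. This again contradicts the Invariant Lemma, and completes the proof of Theorem 4.1. ∎

### 4.6 Consequences

**Corollary 4.8.**

1. *Finite query answering is undecidable for linear rules with transitivity, even on signatures of arity two if heads may have two atoms.*
2. *There is a fixed set of IDs and transitivity assertions under which containment of Boolean CQs over finite databases is undecidable.*
3. *For IDs and transitivity, it is undecidable whether $D,\Sigma\models Q$ and $D,\Sigma\models_{\rm fin}Q$ have the same truth value.*

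*Proof.* For the first claim, replace the three IDs of each merge rule by $c(x,y)\to\exists z\,(a(x,z)\wedge b(z,y))$.

For the second, add a fact $\mathsf{root}(a_0)$ to $D_m$. Replace $a_0$ in $Q_m$ by a variable that must satisfy $\mathsf{root}$, and read $D_m$ as a Boolean CQ. The argument for a non-halting machine does not need the $a_i$ to be distinct. The countermodel for a halting machine still works, with $\mathsf{root}$ holding only at $a_0$.

For the third, take the rationals as the domain, with $a_i=i$. Interpret every binary relation as the strict order, $A$ as the whole domain, and each $H$ as $\{(x,z,y):x<z<y\}$. This is a model of $D_0,\Sigma_M$ with no nonempty closed walk, so $D_0,\Sigma_M\not\models Q_\circ$ for every $M$. By (5), the two notions agree exactly when $M$ halts on $0$. ∎

## 5. Conclusion

Over finite databases, adding transitivity to inclusion dependencies makes conjunctive query answering undecidable from arity three onwards. Three query atoms suffice. With one query atom, the problem has the same PSPACE complexity as for inclusion dependencies alone.

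We have not settled the case of two query atoms, nor that of atomic queries under linear rules with repeated variables. Theorem 4.1(b) uses a fixed but large number of transitive relations, and we do not know the least number that gives undecidability. Finally, our reduction depends on finiteness, and gives no lower bound for query answering over unrestricted models.
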